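# Effective-one-body formalism for fourth-order radiative effects in the post-linear framework

Claude

*Autonomous unpublished manuscript*

## Abstract

The scattering of two point charges is a standard test bed for the gravitational two-body problem. Its conservative dynamics is known to fifth order in the coupling, but its losses of energy and angular momentum are known only to third order. We compute both losses at fourth order, in closed form, for arbitrary charges, masses and relative velocity. An exact solution for the recoil of a heavy charge reduces the problem to one-dimensional integrals. We then extend the effective-one-body (EOB) equation of Rajeev and Shankaranarayanan so that it reproduces these losses. Its parameters are uniquely determined and stay finite at the threshold for binding. We also find that the sub-leading angular momentum loss conjectured from the original equation is incorrect.

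## 1 Introduction

Models of gravitational binaries increasingly draw on scattering calculations. Electromagnetism (EM) offers a simpler setting in which to develop such methods. There, the analog of the post-Minkowskian series is the post-linear (PL) expansion in the coupling $k$, which is exact in velocity.

Saketh et al. [2] and Bern et al. [3] found the radiated momentum at $\mathcal O(k^3)$, and Ref. [2] found the angular momentum loss at $\mathcal O(k^2)$. Rajeev and Shankaranarayanan [1] encoded these results in a deformed Lorentz-Dirac equation and used it to conjecture the $\mathcal O(k^3)$ angular momentum loss. That loss has since been computed by Jakobsen and Stoldt [4]. The conservative angle is known at $\mathcal O(k^5)$ [5], together with its EOB potential [6]. In gravity, both losses have reached fourth order [7–9]. To our knowledge, neither is known at fourth order in EM.

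Here we obtain both, in Eqs. (30)–(32), and construct an EOB equation that reproduces them. Several of our tools are borrowed:

- polynomial dependence on the masses [10], applied to the product $EJ$ as in Ref. [4];
- the expansion about a Coulomb orbit with a recoiling centre [11];
- the separation of static terms [12];
- time-reversal relations between orders of radiation reaction (RR) [13,14];
- the matching of an RR force to the two losses [15].

Section 2 reviews PL scattering. Section 3 sets up the calculation and Section 4 carries it out. Section 5 determines the EOB parameters and Section 6 continues them to bound orbits. Section 7 contains checks and comparisons, and Section 8 concludes.

*Notations and conventions:* The signature is $(+,-,-,-)$, the speed of light is unity and $k=1/(4\pi\epsilon_0)$. Particles carry the label $a=1,2$, and $\bar a$ denotes the other particle. We set $e_a=\sqrt k\,q_a$, $\kappa=e_1e_2$ and $\rho_a=e_a/m_a$. The motion lies in the $(t,X,Y)$ subspace, with $\hat X\wedge\hat Y\wedge\hat t=1$. Planar vectors are written as complex numbers, with $V\cdot W={\rm Re}\,\bar VW$ and $V\times W={\rm Im}\,\bar VW$. All series in $k$ are formal.

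## 2 Review of post-linear scattering

Let $b$ be the impact parameter and $p_a=m_au_a$ the incoming momenta, with $u_1\cdot u_2=\gamma=\cosh\eta$ and $p=\sinh\eta$. We use $M=m_1+m_2$, $\nu_a=m_a/M$, $\nu=\nu_1\nu_2$ and $m=\nu M$. The centre-of-momentum energy is $E=Mh$, where $h=\sqrt{1+2\nu(\gamma-1)}$.

The EOB energy and angular momentum of Ref. [1] are $\epsilon=m\gamma$ and $j=hJ=mpb$. Asymptotically, $Mj=(z_1-z_2)\wedge p_1\wedge p_2$, where $z_a$ are the worldlines. This invariant is insensitive to their logarithmic drift. With $\delta$ denoting initial minus final values,

$$\delta E=\frac{\delta\epsilon}{h}+\mathcal O(k^6),\qquad \delta J=\frac{\delta j}{h}-\frac JE\,\delta E+\mathcal O(k^5).\tag{1}$$

The worldlines obey the Lorentz-Dirac equations

$$m_a\dot u_a=e_aF^{\rm ret}_{\bar a}\cdot u_a+\tfrac23e_a^2\left(\ddot u_a+\dot u_a^2\,u_a\right).\tag{2}$$

The only perturbative result we take from the literature is the conservative angle [2]. With $\beta=\kappa/(mb)$, it reads

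$$\chi=\frac{2h\gamma\beta}{p^2}-\frac{\pi h\beta^2}{2p^2}+\frac{2h\beta^3}{3p^6}\left[\gamma(2\gamma^2-3)h^2-6\nu p^4\right]+\mathcal O(k^4).\tag{3}$$

The following functions will recur:

$$\begin{gathered}G=\gamma p-\eta,\qquad D=\gamma\eta-p,\qquad g=\frac G{p^3},\qquad \alpha=\frac{3\gamma^2+1}8,\\ \lambda=\frac{16\gamma\eta}p-20-\frac{32p^2}3,\qquad \Lambda_n=\int_0^{n\eta}\frac{x\,dx}{\sinh x}.\end{gathered}\tag{4}$$

## 3 Radiative losses: the set up

### 3.1 Time reversal

Write the force in Eq. (2) as $f^{\rm sym}_a+\vartheta f_a^{\rm rad}$, where $\vartheta=1$ is a counting parameter. The first term comes from half the sum of the other charge's retarded and advanced fields. The second consists of the self-force and the force $f_{a\leftarrow\bar a}$ from half their difference.

Time reversal flips the sign of $\vartheta$. The map from initial to final $(\epsilon,j)$ at $-\vartheta$ is therefore the inverse of the map at $\vartheta$. Writing the losses as $\vartheta\delta^{(1)}+\vartheta^2\delta^{(2)}+\dots$, this gives

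$$\delta^{(2)}=-\tfrac12\left(\delta^{(1)}\epsilon\,\partial_\epsilon+\delta^{(1)}j\,\partial_j\right)\delta^{(1)}.$$

Now $\delta^{(1)}\epsilon=\mathcal O(k^3)$, and the $\mathcal O(k^2)$ term $\delta j_2$ is proportional to $1/j$. Hence

$$\delta^{(2)}\epsilon=\mathcal O(k^5),\qquad \delta^{(2)}j=\frac{(\delta j_2)^2}{2j}+\mathcal O(k^5).\tag{5}$$

A term with $\vartheta^n$ carries at least $k^{n+1}$. At order $\vartheta^3k^4$, every radiative force is linearized about straight lines. By Eqs. (7) and (10) below, such a force gives no net impulse, and its net torque is proportional to the net impulse of its source. These terms therefore vanish. It remains to evaluate $\delta^{(1)}$ on the time-symmetric orbit.

### 3.2 Balance laws

Define $K=-\sum_a\int f_a^{\rm rad}d\tau_a$ and $R=-\sum_a\int z_a\wedge f_a^{\rm rad}d\tau_a$. Appendix A shows that the symmetric forces conserve a total momentum $P$ and a bivector $\mathcal J$. Asymptotically, $\mathcal J$ differs from $\sum_az_a\wedge p_a$ by a multiple of $u_1\wedge u_2$, so $Mj=\mathcal J\wedge P$.

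Choose axes in which the symmetric orbit is invariant under $(t,Y)\to(-t,-Y)$. Let $\bar p_a$ be the mean of the initial and final momenta of particle $a$, and $\bar u_a$ its direction. Then $P=\sum_a\bar p_a$ and $\mathcal J=\sum_ab_a\wedge\bar p_a$. Here $b_a$ is the point of the $X$ axis with the same component along the incoming impact direction as the incoming asymptote. Varying $P^2/2$ and $\mathcal J\wedge P$ gives

$$M\delta^{(1)}\epsilon=\sum_aK\cdot\bar p_a,\qquad M\delta^{(1)}j=\sum_a(R-b_a\wedge K)\wedge\bar p_a.\tag{6}$$

Appendix A also shows that any two scattering worldlines satisfy

$$K_{1\leftarrow2}=K_{2\leftarrow1},\qquad R_{1\leftarrow2}-R_{2\leftarrow1}=\kappa\,\Big[g(u_1\cdot u_2)\,u_1\wedge u_2\Big]_{\rm in}^{\rm out}.\tag{7}$$

### 3.3 Static terms

A straight worldline has no radiation field. If one worldline is straight, Eq. (7) therefore shows that the interference part of $K$ vanishes, and it fixes the interference part of $R$. With primes denoting final velocities, it follows that

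$$R_{1\leftarrow2}+R_{2\leftarrow1}=\kappa\left[g(u_1\cdot u_2')\,u_1\wedge u_2'+g(u_2\cdot u_1')\,u_2\wedge u_1'\right]+R_{12}^{\rm dyn},\tag{8}$$

$$R^{\rm dyn}_{12}=2R_{a\leftarrow\bar a}-R_{a\leftarrow\bar a}\big|_{\rm in}-R_{a\leftarrow\bar a}\big|_{\rm out}\qquad(a=1\text{ or }2).\tag{9}$$

In the last two terms, worldline $a$ is replaced by a straight line with its initial or final velocity. The remainder $R_{12}^{\rm dyn}$ vanishes if either worldline is straight.

For the self-forces, integration by parts gives

$$\begin{aligned}K_{aa}&=\tfrac23e_a^2\int|\dot u|^2u\,d\tau,\\ R_{aa}&=\tfrac23e_a^2\Big[u_a\wedge u_a'+\oint u\wedge du+\int|\dot u|^2z\wedge u\,d\tau\Big].\end{aligned}\tag{10}$$

The loop in velocity space is closed by the chord from $u_a'$ to $u_a$.

We call the first term of $R_{aa}$ and the bracket in Eq. (8) static. In the centre-of-momentum frame, $p_1\wedge p_1'\wedge p_2=-E(mp/h)^2\sin\chi$. The static terms therefore contribute

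$$\begin{gathered}\delta j^{\rm stat}=-\frac{2m^2p^2}{3h}\,\mathcal S(\gamma')\sin\chi,\\ \mathcal S(\gamma)=\rho_1^2+\rho_2^2-3g(\gamma)\rho_1\rho_2,\qquad \gamma'=u_1\cdot u_2'=\gamma-\frac{\nu p^2}{h^2}(1-\cos\chi).\end{gathered}\tag{11}$$

### 3.4 Dependence on the masses

Let $R^{\rm dyn}$ be $R$ without its static terms. Both $R^{\rm dyn}$ and $K$ start at $\mathcal O(k^3)$, so for them we may set $\bar p_a=m_a\bar u_a$ in Eq. (6).

The symmetric orbit depends on the charges and masses only through $\mu_a=\kappa/(m_ap^2b)$, and worldline $a$ is straight when $\mu_a=0$. The self terms are thus divisible by $\mu_a^2$ and the interference terms by $\mu_1\mu_2$. Through $\mathcal O(k^4)$, exchange symmetry then gives

$$K\cdot\bar u_a=\frac{2\kappa^2}{3pb^3}\mathcal P_a^E,\qquad (R^{\rm dyn}-b_a\wedge K)\wedge\bar u_a=\frac{2\kappa^2}{3p^2b^2}\mathcal P_a^J,\tag{12}$$

where, for either superscript,

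$$\begin{aligned}\mathcal P_a={}&\rho_a^2(\mathcal U_0+\mu_a\mathcal U_1+\mu_{\bar a}\mathcal U_2)+\rho_{\bar a}^2(\mathcal V_0+\mu_{\bar a}\mathcal V_1+\mu_a\mathcal V_2)\\&+\frac{3\rho_1\rho_2}{p^3}(\mathcal I_0+\mu_{\bar a}\mathcal I_1+\mu_a\mathcal I_2).\end{aligned}\tag{13}$$

The coefficients depend only on $\gamma$. Each survives in $\mathcal P_1$ or $\mathcal P_2$ when $\mu_2$ is set to zero inside the brackets. We may therefore put charge 1 on a Coulomb orbit and treat the recoil of charge 2 linearly.

### 3.5 The Coulomb orbit and the exact recoil

Choose the unit of length so that $b=\sqrt{1-\mu^2}$, with $\mu=\kappa/(m_1p^2)$. At our accuracy, $\mu=\mu_1$, $b_1=\hat X$ and $b_2=0$. With $c=\cosh x$ and $s=\sinh x$, the relativistic Coulomb orbit $Z=X+iY=rn$ is

$$\begin{gathered}r=c+\gamma\mu,\qquad pt_1=\gamma s+\mu x,\qquad p\,d\tau=r\,dx,\\ n=e^{i(1+\varpi)\psi},\qquad re^{i\psi}=1+\gamma\mu c+i\varsigma s.\end{gathered}\tag{14}$$

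Here $\varsigma=\sqrt{1-\gamma^2\mu^2}$ and $\varpi=b/\varsigma-1=p^2\mu^2/2+\mathcal O(\mu^4)$. In particular, $\psi=\arctan s-\gamma\mu s/c+\mathcal O(\mu^2)$. Through $\mathcal O(\mu^2)$,

$$X=1+\gamma\mu c-\varpi\psi s,\qquad Y=\varsigma s+\varpi\psi.\tag{15}$$

The retarded $(+)$ and advanced $(-)$ fields of charge 1 reach the origin at $t=t_1\pm r$. The Heaviside-Feynman formula gives

$$E_\pm=-e_1\Big[\frac n{r^2}\pm r\frac d{dt}\frac n{r^2}+\frac{d^2n}{dt^2}\Big].$$

The momentum $\Pi$ of charge 1 satisfies $\Pi=(m_1\gamma-\kappa/r)\,dZ/dt_1$ and $d\Pi/dt_1=\kappa n/r^2$. Differentiating once, and then again, we find

$$\frac d{dt}(m_1\gamma Z\pm r\Pi)=\Pi\pm\frac{\kappa n}r+\kappa\frac{dn}{dt},\qquad \frac{d^2}{dt^2}(m_1\gamma Z\pm r\Pi)=-e_2E_\pm.\tag{16}$$

This integrates the recoil equation to all orders in $\mu$.

Put $y=x\pm\eta$, $C=\cosh y$ and $S=\sinh y$. Equation (14) gives

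$$\begin{aligned}\gamma Z\pm r\Pi/m_1&=e^{i\varpi\psi}(\gamma+\gamma\mu C+i\varsigma S)\pm ip\varpi\varsigma n,\\ pt&=S+\mu y\pm\mu G.\end{aligned}\tag{17}$$

Define functions of $T=S+\mu y$ by

$$\Xi_K=\gamma C-iy,\qquad U=\gamma+\gamma\mu C+iS,\qquad \Psi_\pm=i\left(\psi U\pm pe^{i\psi}\right)_{x=y\mp\eta}.$$

From here on, primes on these functions denote $d/dT$. Take half the sum and half the difference of Eq. (17) at equal $T=pt$. The time-symmetric displacement of charge 2 is then $-\mu_2\Xi$, and the radiative force on it is $-\kappa\Xi_{\rm rad}''$, where

$$\begin{aligned}\Xi&=\Xi_K+\tfrac14\mu p^2(\Psi_++\Psi_-)+\mathcal O(\mu^2),\\ \Xi_{\rm rad}&=-\mu G\,\Xi'+\tfrac14\mu p^2(\Psi_+-\Psi_-)+\mathcal O(\mu^3).\end{aligned}\tag{18}$$

We have dropped a uniform motion from $\Xi$ and a constant from $\Xi_{\rm rad}$. Neither affects $K$ or $R^{\rm dyn}$.

Below, $y=x+\eta$ and $\hat C=C+\mu$. A tilde denotes evaluation at $x+2\eta$, as needed for $\Psi_-$. Through $\mathcal O(\mu)$,

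$$\Xi_K'=\frac{\gamma S-i}{\hat C},\qquad \Xi_K''=\frac U{\hat C^3},\qquad \frac{d\Psi_+}{dy}=i\psi\frac{dU}{dy}+\frac{i(U+ipe^{i\psi})}r.\tag{19}$$

At $\mu=0$ we have $U=n(C+ip)=\tilde n(C-ip)$, and

$$\Psi_+'=-\psi+\frac nc\Big(i-\frac{2p}C\Big),\qquad \Psi_+''=-2n\Big(\frac1{C^3}+\frac{ip}{c^2C^2}\Big).\tag{20}$$

For $\Psi_-$, replace $(p,c,\psi,n)$ by $(-p,\tilde c,\tilde\psi,\tilde n)$. Reflection gives $\Psi_-(T)=\overline{\Psi_+(-T)}$, so an integral linear in $\Psi_-$ reduces to one in $\Psi_+$ whenever its other factors have definite parity.

## 4 Radiative losses: the observables

All integrals below are kept through relative order $\mu$. Appendix B explains their evaluation.

### 4.1 The self terms

For charge 1, $|\dot u|^2=p^4\mu^2(r^{-4}+p^2r^{-6})$. Therefore

$$\begin{aligned}\int|\dot u|^2d\tau&=p^3\mu^2\left[\pi\alpha-\tfrac43\gamma(4\gamma^2-1)\mu\right],\\ \int|\dot u|^2dt_1&=p^3\mu^2\left[\pi\gamma\alpha-\left(4+\tfrac{32}3p^2+\tfrac{32}5p^4\right)\mu\right].\end{aligned}\tag{21}$$

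These give $K_{11}\cdot\bar u_1$ and $K_{11}\cdot\bar u_2$. For the loop term we use $u_X+iu_Y=(p/r)\,dZ/dx$ and $u^0=\gamma-p^2\mu/r$. Its wedge products with $\bar u_2$ and $\bar u_1$ are

$$\begin{aligned}2\int u_X\,du_Y&=p^2\mu^2\left[\pi\gamma^2-4\gamma(2\gamma^2-1)\mu\right],\\ 2\int u_X\,d(\gamma u_Y-pu^0)&=p^2\mu^2\left[\pi\gamma-\tfrac43(\gamma^4+4\gamma^2-2)\mu\right].\end{aligned}\tag{22}$$

Charge 2 has velocity $-p\mu_2\Xi'$. Equations (18)–(20) give

$$\begin{aligned}\int|\Xi''|^2dT&=\int\Big[\frac{|U|^2}{\hat C^5}-\frac{2\mu p^2}{C^4}\Big(1+\frac{p^2}{c^2}\Big)\Big]dy=\pi\alpha+\lambda\mu,\\ \int\Xi'\times d\Xi'&=\int\Big[\frac{\gamma C}{\hat C^2}-\mu p^2\Big(\frac{\psi S}{C^2}+\frac1{cC}+\frac{2p^2}{cC^3}\Big)\Big]dy=\pi\gamma-4\gamma^3\mu.\end{aligned}\tag{23}$$

Both acquire a factor $\gamma$ when referred to $\bar u_1$ instead of $\bar u_2$.

For either charge, the last term of Eq. (10) contributes $p\int|\dot u|^2d\tau$ about the line of the other charge. About its own line it is of higher order. We thus obtain Table 1.

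| | $n=0$ | $n=1$ | $n=2$ |
|---|---|---|---|
| $\mathcal U_n^E$ | $\pi\alpha$ | $-\frac43\gamma(4\gamma^2-1)$ | $\lambda$ |
| $\mathcal V_n^E$ | $\pi\gamma\alpha$ | $-4-\frac{32}3p^2-\frac{32}5p^4$ | $\gamma\lambda$ |
| $\mathcal U_n^J$ | $\pi\gamma$ | $-\frac43(\gamma^4+4\gamma^2-2)$ | $-4\gamma^3$ |
| $\mathcal V_n^J$ | $\pi(\gamma^2+\alpha p^2)$ | $-\frac43\gamma(4\gamma^4+\gamma^2-2)$ | $p^2\lambda-4\gamma^4$ |

*Table 1: The self coefficients of Eq. (13).*

### 4.2 Interference in the frame of the heavy charge

We use Eqs. (7) and (9) with $a=2$. The two subtractions cancel, because $\Xi'$ has opposite limits at $T=\pm\infty$. After one integration by parts,

$$K_{12}\cdot\bar u_2=2\kappa\mu_2\int\Xi_{\rm rad}'\cdot d\Xi',\qquad R_{12}^{\rm dyn}\wedge\bar u_2=\frac{2\kappa\mu_2}p\int\Xi'\times d\Xi_{\rm rad}.$$

Inserting Eqs. (18) and (23) gives

$$\begin{aligned}\mathcal I_0^E+\mu\mathcal I_1^E&=-G(\pi\alpha+\lambda\mu)+\frac{p^2}2\int\Psi_+'\cdot d\Xi_K'+\frac{\mu p^4}8\int\Psi_+'\cdot d\Psi_-',\\ \mathcal I_0^J+\mu\mathcal I_1^J&=-G(\pi\gamma-4\gamma^3\mu)+\frac{p^2}2\int\Xi_K'\times d\Psi_++\frac{\mu p^4}8\int\Psi_-'\times d\Psi_+.\end{aligned}\tag{24}$$

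Since $\Psi_-$ was eliminated by reflection, the cutoff must be symmetric in $y$. From Eq. (19),

$$\begin{aligned}\int\Psi_+'\cdot d\Xi_K'&=-\int\Big[\frac{\gamma\psi}{\hat C^2}+\frac{p(C+\gamma^2\mu)}{r\hat C^3}\Big]dy\\&=\pi p\frac{\gamma-1}{\gamma+1}-2\mu\Big[\gamma\Lambda_1+\frac{(2\gamma^2-3)G-\gamma D}{p^2}\Big],\\[4pt] \int\Xi_K'\times d\Psi_+&=\int\Big[\psi\Big(\mu\gamma^2C-\frac{\mu p^2}C-1\Big)+\frac{S(p^2+\gamma^2\mu C)+p^3/r}{r\hat C}-\frac{\gamma pc}{r^2}\Big]dy\\&=\pi[\eta+p(\gamma-2)]+2\mu\left(p^2\Lambda_1-2\gamma G-3D\right).\end{aligned}$$

The remaining two integrals are needed only at $\mu=0$. We use Eq. (20), integrate the $\psi$ terms by parts and symmetrize in $y$. With $N=c\tilde c=C^2+p^2$ and $c+\tilde c=2\gamma C$,

$$\begin{aligned}\int\Psi_+'\cdot d\Psi_-'&=-2\Lambda_2+\gamma p\int\Big[\frac3{N^2}+\frac{4p^2}{N^3}-\frac{4p^2}{C^2N^2}\Big]dy\\&=-2\Lambda_2+\frac{30\gamma^4-15\gamma^2+3}{\gamma^4p^2}\,\eta-\frac{8\gamma^4+13\gamma^2-3}{\gamma^3p},\\[4pt] \int\Psi_-'\times d\Psi_+&=-4\gamma\Lambda_2+2p\int\Big[\frac2N+\frac{p^2}{N^2}\Big]dy=-4\gamma\Lambda_2+\frac{2[(6\gamma^2-1)\eta-\gamma p]}{\gamma^3}.\end{aligned}$$

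This determines $\mathcal I_0$ and $\mathcal I_1$.

### 4.3 Interference in the frame of the light charge

We now use Eqs. (7) and (9) with $a=1$. The recoiling charge is a dipole of moment $-e_2\mu_2\Xi$. In units of $-e_2\mu_2$, its advanced field has the polar components

$$E_r=\frac{2W_r}{r^3},\qquad E_\theta=-\frac{W_\theta}{r^3}-\frac{p^2\Xi_\theta''}r,\qquad B_z=-\frac{p\,\Xi_\theta'}{r^2}+\frac{p^2\Xi''_\theta}r,\tag{25}$$

where $W=\Xi-pr\,\Xi'$. The argument of $\Xi$ is $S+\mu y+\mu G$.

The retarded field is the mirror image of Eq. (25). In the rest frame of $\bar u_1$, the radiative impulse on charge 1 is therefore $(\kappa\mu_2/p)\Phi\,dx$, where, through $\mathcal O(\mu)$,

$$\begin{aligned}\Phi_X&=\big[(\gamma c+\mu)E_X+pcB_z\big]_{\text{odd in }x},\\ \Phi_Y&=\big[rE_Y-\gamma\mu ps\,(pE_X+\gamma B_z)\big]_{\text{even in }x}.\end{aligned}\tag{26}$$

In this frame the time element is $r\,dx/p$, and the longitudinal coordinate is $\bar Y=-\mu x+\gamma\varpi\psi$.

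The subtractions in Eq. (9) now contribute. The two straight lines have $u_X=\pm\gamma p\mu$, while $u_2'-u_2=-2\gamma p\mu_2\hat X$. In Eq. (7), only the variation of $g$ survives the wedge with $\bar u_1$. Each line gives $-2\kappa\mu_2\mu^2\gamma^3p^4\,dg/d\gamma$, where $p^2\,dg/d\gamma=2-3\gamma g$. The work and the torque thus yield

$$\begin{aligned}\mathcal I_0^E+\mu\mathcal I_2^E&=-\frac1\mu\int\frac{\Phi_X\,dX+\Phi_Y\,d\bar Y}r,\\ \mathcal I_0^J+\mu\mathcal I_2^J&=-\frac1\mu\int\left[(X-1)\Phi_Y-\bar Y\Phi_X\right]dx+2\mu\gamma^3(2p^3-3\gamma G).\end{aligned}\tag{27}$$

Write $\Phi=\Phi^0+\mu\Phi^1$, and define

$$\begin{gathered}\mathcal E[\Phi]=\int(\gamma s\Phi_X-\Phi_Y)\frac{dx}c,\qquad \mathcal T[\Phi]=\int(x\Phi_X+\gamma c\,\Phi_Y)\,dx,\\ (\sigma_1,\sigma_2,\sigma_3,\sigma_4)=\int\left(\frac{s\Phi_X^0}{c^2},\ \frac{\Phi_Y^0}{c^2},\ \psi\Phi_X^0,\ \psi s\Phi_Y^0\right)dx.\end{gathered}\tag{28}$$

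Expanding Eq. (27) with Eq. (15), we get

$$\begin{aligned}\mathcal I_2^E&=-\mathcal E[\Phi^1]+\gamma(\gamma\sigma_1-\sigma_2)+\tfrac12p^2(\sigma_1-\gamma\sigma_2+\sigma_3),\\ \mathcal I_2^J&=-\mathcal T[\Phi^1]+\tfrac12p^2(\gamma\sigma_3+\sigma_4)+2\gamma^3(2p^3-3\gamma G).\end{aligned}\tag{29}$$

Appendix C gives the force and each of these integrals explicitly.

### 4.4 The losses through fourth order

Collecting Eqs. (5), (6), (11) and (12), we arrive at the main result:

$$\boxed{\ \delta\epsilon=\frac{2\kappa^2}{3pb^3}\sum_a\nu_a\mathcal P_a^E+\mathcal O(k^5)\ }\tag{30}$$

$$\boxed{\ \delta j=-\frac{2m^2p^2}{3h}\mathcal S(\gamma')\sin\chi+\frac{2\kappa^2}{3p^2b^2}\sum_a\nu_a\mathcal P_a^J+\frac{8m\gamma^2\kappa^2\mathcal S(\gamma)^2}{9pb^3}+\mathcal O(k^5)\ }\tag{31}$$

The physical losses $\delta E$ and $\delta J$ follow from Eq. (1). The functions $\mathcal P_a$ are given by Eq. (13), Table 1 and

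$$\begin{aligned}\mathcal I_0^E={}&\pi\left[\tfrac12p(\gamma-1)^2-\alpha G\right],\\ \mathcal I_1^E={}&\frac{16\gamma\eta^2}p-\gamma p^2\Lambda_1-\frac{p^4\Lambda_2}4-\frac{478\gamma^6+431\gamma^4-54\gamma^2+9}{24\gamma^4}\,\eta\\&+\frac{184\gamma^6+257\gamma^4+48\gamma^2-9}{24\gamma^3}\,p,\\ \mathcal I_2^E={}&-\frac{4(3\gamma^2+1)\eta^2}p-\frac{p^4\Lambda_1+\gamma p^2\Lambda_2}2+\frac{392\gamma^8+976\gamma^6-48\gamma^4+33\gamma^2-9}{48\gamma^5}\,\eta\\&+\frac{48\gamma^8-440\gamma^6-202\gamma^4+27\gamma^2-9}{48\gamma^4}\,p,\\ \mathcal I_0^J={}&\pi\left[\tfrac12p^2\big(\eta+p(\gamma-2)\big)-\gamma G\right],\\ \mathcal I_1^J={}&p^4\Big(\Lambda_1-\frac{\gamma\Lambda_2}2\Big)+\gamma(5\gamma^2-1)G-3p^5+\frac{p^4[(6\gamma^2-1)\eta-\gamma p]}{4\gamma^3},\\ \mathcal I_2^J={}&p^4\Big(\frac{\Lambda_2}2-\gamma\Lambda_1\Big)+2\gamma p\eta^2+\frac{2\gamma^6-\gamma^4+14\gamma^2-3}{6\gamma^2}\,\eta+\frac{4\gamma^6-5\gamma^4-8\gamma^2-3}{6\gamma}\,p.\end{aligned}\tag{32}$$

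## 5 Determining the EOB parameters

Let $\zeta=\kappa/(mr)$. We keep the potential of Ref. [1], which reproduces Eq. (3):

$$\frac\phi m=h\zeta+\frac{h(h-1)}{2\gamma}\zeta^2+\left[\frac{(2\gamma^2-1)h^2(h-1)}{2\gamma^2p^2}-\frac{\nu h}\gamma\right]\zeta^3+\dots\tag{33}$$

Higher terms do not affect the losses at $\mathcal O(k^4)$.

We modify the deformed Lorentz-Dirac equation of Ref. [1] in two ways. First, its RR coefficients become series, $A=\sum A_n\zeta^n$ and $B=\sum B_n\zeta^n$. Second, all coefficients are evaluated at the instantaneous $\gamma=\epsilon/m$, defined by $\epsilon=m\dot t+\phi(r;\epsilon)$. Let $\mathcal F$ be the field tensor of $\phi$ at fixed $\epsilon$, and let $\Theta=1-\partial_\epsilon\phi$. The equation of motion is

$$m\ddot x=\mathcal F\dot x+\tfrac23\Theta\Big[mA\,(\dot x\cdot\partial\mathcal F)\dot x+B\left(\mathcal F^2\dot x-(\dot x\cdot\mathcal F^2\dot x)\,\dot x\right)\Big].\tag{34}$$

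This equation is autonomous, and time reversal flips the sign of its RR terms. It therefore obeys Eq. (5), so only the losses linear in RR need to be matched.

Let $\mathbf F=-\nabla\phi=F\hat{\mathbf r}$ and $u=\dot x$. Along the conservative orbit, Eq. (34) gives

$$\dot\epsilon=\tfrac23\left[mA\,\mathbf u\cdot\dot{\mathbf F}-BF^2u^0u_\theta^2\right],\qquad \frac{dj}{d\tau}=\tfrac23\Theta u_\theta\left[mAu^0F-BrF^2(1+u_\theta^2)\right].$$

Put $w=b/r$, $w_\theta=dw/d\theta$ and $f=rF/m$, and note that $u^0=\gamma-\phi/m$. Integrating the first term of $\dot\epsilon$ by parts, we obtain

$$\begin{aligned}\delta\epsilon&=\frac{2m^2}{3pb}\int\left[(A+p^2w^2B)u^0f^2-p^2w_\theta^2f\,\zeta\partial_\zeta A\right]d\theta,\\ \delta j&=-\frac{2m^2}3\int\Theta\left[Au^0f-Bf^2(1+p^2w^2)\right]d\theta.\end{aligned}\tag{35}$$

The orbit satisfies $w_\theta^2+(1-h\beta^2/p^2)w^2=1-2\omega w+\mathcal O(k^3)$, with $\omega=\gamma h\beta/p^2$. To the required orders,

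$$\begin{gathered}\int w\,d\theta=2-\pi\omega+2\omega^2+\frac{2h\beta^2}{p^2},\\ \int(w^2,w^3,w^4,w^5)\,d\theta=\Big(\frac\pi2-4\omega,\ \frac43,\ \frac{3\pi}8-\frac{16\omega}3,\ \frac{16}{15}\Big),\\ \int(w^2,w^3)\,w_\theta^2\,d\theta=\Big(\frac\pi8-\frac{4\omega}3,\ \frac4{15}\Big).\end{gathered}$$

Let $\delta\epsilon_n$ and $\delta j_n$ be the $\mathcal O(k^n)$ terms of Eqs. (30) and (31), omitting the $\mathcal S^2$ term. At second order we find $A_0=\mathcal S/h$, as in Ref. [1]. At third order, $A_1$ and $B_0$ solve

$$\begin{aligned}\delta\epsilon_3&=\frac{\pi\kappa^2h}{12pb^3}\left[4\gamma hA_0-p^2A_1+3\gamma hp^2B_0\right],\\ \delta j_3&=\frac{\pi\kappa^2}{3b^2}\left[\Big(\frac{2\gamma^2h^2}{p^2}+h+\gamma\nu\Big)A_0-\gamma hA_1+2\alpha h^2B_0\right].\end{aligned}\tag{36}$$

At fourth order, $A_2$ and $B_1$ solve

$$\begin{aligned}\delta\epsilon_4=\frac{2\kappa^3h^2}{3mpb^4}\Big\{&\frac43A_0\Big[\frac{h(1-4\gamma^2)}{p^2}+2(h-1)\Big]+\frac{16}{15}B_0\left[h(1-6\gamma^2)+2(h-1)p^2\right]\\&+A_1\Big[\frac{8\gamma}3-\frac{4(h-1)p^2}{15\gamma h}\Big]-\frac{8p^2}{15h}A_2+\frac{16\gamma p^2}{15}B_1\Big\},\\ \delta j_4=\frac{2\kappa^3}{3mb^3}\Big\{&-\frac{2\gamma h^2(\gamma^2h+p^2)}{p^4}A_0+\frac{4\gamma h}{p^2}\Big[\mathcal A_2-\frac{4\gamma^2-1}3\mathcal B_2\Big]\\&-\frac43\mathcal A_3+\frac{4(4\gamma^2+1)}{15}\mathcal B_3\Big\}.\end{aligned}\tag{37}$$

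Here $\mathcal A_n$ and $\mathcal B_n$ are the coefficients of $\zeta^n$ in $\Theta Au^0f$ and $\Theta Bf^2$.

These linear systems have unique solutions, and so does the system at every higher order. At $\mathcal O(k^{n+2})$, the new pair $(A_n,B_{n-1})$ enters Eq. (35) only through the straight line $w=\sin\theta$. Up to nonzero factors in each row, its contribution to $(\delta j,\delta\epsilon)$ has the matrix

$$\begin{pmatrix}-(n+3)\gamma&h[(n+2)\gamma^2+1]\\-n&(n+2)\gamma h\end{pmatrix}.$$

The determinant is $-h[3(n+2)\gamma^2-n]$, which is nonzero for $\gamma^2\ge1/3$.

As a further consequence, we obtain the part of the scattering angle linear in RR. Define the angle between the initial and final impact-parameter vectors. The argument of Section 3.1 then gives the relation of Ref. [13],

$$\chi^{(1)}_{\rm rad}=-\tfrac12\left(\partial_\epsilon\chi\;\delta^{(1)}\epsilon+\partial_j\chi\;\delta^{(1)}j\right).$$

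Equations (3), (30) and (31) determine it through $\mathcal O(k^5)$, and Eq. (34) reproduces it to that order.

## 6 Results for bound orbits

To use Eq. (34) for bound motion, its coefficients must continue through $\gamma=1$. They are even and meromorphic in $p$, so we need only exclude poles. Through $p^5$, Eq. (32) gives

$$\begin{aligned}\mathcal I_0^E&=-\pi\Big(\frac{p^3}3+\frac{p^5}{40}\Big),&\mathcal I_1^E&=\frac{8p^3}3+\frac{44p^5}{45},&\mathcal I_2^E&=\frac{8p^3}3+\frac{8p^5}{15},\\ \mathcal I_0^J&=-\pi\Big(\frac{2p^3}3-\frac{p^5}{30}\Big),&\mathcal I_1^J&=\frac{8p^3}3+\frac{28p^5}{15},&\mathcal I_2^J&=\frac{8p^3}3+\frac{16p^5}{15}.\end{aligned}$$

Let $d=\rho_1-\rho_2$. At $\gamma=1$, the second- and third-order matching gives the finite values

$$A_0=d^2,\qquad A_1=2\nu d^2+2\sum_a\nu_a\rho_a^2-4\rho_1\rho_2,\qquad B_0=\rho_1^2+\rho_2^2-\rho_1\rho_2.\tag{38}$$

The fourth-order two-body losses expand as

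$$\begin{aligned}\delta\epsilon_4&=\frac{2\kappa^3}{3mp^3b^4}\Big\{-4d^2+p^2\Big[\frac{16}3\sum_a(\nu_a-2)\rho_a^2+\frac{44}{15}\rho_1\rho_2+\frac43\nu d^2\Big]+\mathcal O(p^4)\Big\},\\ \delta j_4&=\frac{2\kappa^3}{3mp^4b^3}\Big\{-2d^2+p^2\Big[\sum_a(8\nu_a-13)\rho_a^2+\frac{24}5\rho_1\rho_2+2\nu d^2\Big]+\mathcal O(p^4)\Big\}.\end{aligned}\tag{39}$$

Substituting $A_0=\mathcal S/h$ and Eq. (38) into Eq. (37) reproduces every term displayed here. The parameters $A_2$ and $B_1$ first enter the braces at order $p^4$, so they too are finite.

All five RR parameters are therefore analytic at $\gamma=1$, and they continue to real functions on the bound side. The per-orbit losses of Ref. [2] are $\delta E(J)-\delta E(-J)$ and $\delta J(J)+\delta J(-J)$. The fourth-order terms cancel in these combinations, so their role for bound motion is to fix the force.

## 7 Comparison to other approaches

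### 7.1 Lower orders and slow motion

The terms $\delta j_2$ and $\delta\epsilon_3$ agree with Ref. [2]. The third-order angular momentum loss is due to Ref. [4]. We have rederived it along the way, but have not compared the two expressions term by term.

The fourth-order terms pass three checks.

1. The agreement between Eqs. (37) and (39) involves no adjustable parameter and holds for all charges and masses.

2. For $\rho_1=\rho_2$ the dipole vanishes, and slow motion radiates by the quadrupole formula. The leading coefficients then have magnitudes $4/5$, $7\pi/5$ and $44/5$ for $\delta J$, and $37\pi/60$ and $392/45$ for $\delta E$. As required, these are one quarter of the corresponding gravitational coefficients [16].

3. The radiation field of charge 1 can be expanded about the origin in powers of velocity. This gives the momentum and mass moment transferred to charge 2 without using Appendix C. Carried through two orders, the expansion yields

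$$\begin{aligned}\gamma\mathcal I_1^E-\mathcal I_2^E&=\tfrac{16}9p^5+\mathcal O(p^9),\\ \mathcal I_2^J-\gamma\mathcal I_1^J+\mathcal I_1^E-\gamma\mathcal I_2^E&=-\tfrac{136}{45}p^5-\tfrac{136}{315}p^7+\mathcal O(p^9),\end{aligned}$$

in agreement with Eq. (32).

### 7.2 The five-parameter model

Reference [1] takes $A$ and $B$ to be independent of $r$. Matching $\delta j_2$ and $\delta\epsilon_3$ then leaves no freedom, which leads to its conjecture for the third-order loss of $J$.

For $\rho_1=\rho_2=\rho$ and $p\to0$, the conjecture gives $\frac{43}{45}\pi\kappa^2\rho^2/b^2$. Both Eq. (31) and the quadrupole formula give $\frac75\pi\kappa^2\rho^2/b^2$. The conjecture is therefore incorrect. A position-dependent RR coefficient is allowed by the symmetries of the effective problem, and $A_1$ supplies the missing freedom.

## 8 Summary and future outlook

We have obtained the energy and angular momentum lost by two scattering charges through $\mathcal O(k^4)$. The only transcendental functions of velocity that appear are $\eta$, $\Lambda_1$ and $\Lambda_2$. Equation (34), with the five RR parameters $A_0,A_1,A_2,B_0,B_1$, reproduces both losses and is regular at threshold.

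We have not computed the fourth-order recoil of the centre of mass along the impact direction, which does not enter these losses. At $\mathcal O(k^5)$, terms proportional to $\mu_1\mu_2$ appear inside the brackets of Eq. (13), so the recoil will be needed beyond linear order. Once those losses are known, Section 5 shows that two more parameters will absorb them.

## Appendix A: Reciprocity of the radiative forces

The argument adapts the conservation laws of time-symmetric electrodynamics [17]. Let $\xi$ be a Killing field. Pair points of the worldlines so that $\ell=z_1-z_2$ is future null, and set $d_a=\ell\cdot u_a$. Then $d\tau_1/d_2=d\tau_2/d_1$, and

$$\begin{gathered}\xi\cdot f^{\rm ret}_{1\leftarrow2}\,d\tau_1+\xi\cdot f^{\rm adv}_{2\leftarrow1}\,d\tau_2=-d\mathcal N,\\ \mathcal N=\kappa\Big[\frac{\xi(z_1)\cdot u_2}{d_2}+\frac{\xi(z_2)\cdot u_1}{d_1}-\frac{H}{d_1d_2}\Big],\qquad H=(u_1\cdot u_2)(\xi\cdot\ell).\end{gathered}$$

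To see this, write each Lorentz force as $\xi\cdot f\,d\tau=e[(\mathcal L_\xi A)\cdot dz-d(\xi\cdot A)]$, with the potential $A=2e\int u\,\theta(\ell^0)\delta(\ell^2)\,d\tau$ of the other charge. The total derivatives give the first two terms of $\mathcal N$. In the Lie derivatives, the $\delta(\ell^2)$ terms cancel by Killing's equation. The $\delta'(\ell^2)$ terms sum to

$$\kappa\frac{d\tau_1}{d_2}\Big[\partial_{\tau_1}\frac H{d_1}+\partial_{\tau_2}\frac H{d_2}\Big]=\kappa\,d\frac H{d_1d_2},$$

where we used $\partial_{\tau_1}d_2=-\partial_{\tau_2}d_1$.

At either end of the scattering, $\mathcal N$ tends to zero for translations. For Lorentz generators it tends to the bivector $\kappa\gamma\,u_1\wedge u_2/p^2$, evaluated with the velocities at that end. The identity with $1\leftrightarrow2$ has the opposite limit.

At a common cutoff on worldline 1, the two identities have cutoffs on worldline 2 whose proper times differ by the factor $e^{2\eta}$. Between these cutoffs the force is asymptotically $\kappa\tau_2(\gamma u_2-u_1)/(p|\tau_2|)^3$. It gives no impulse in the limit, and it gives the torque $2\kappa\eta\,u_1\wedge u_2/p^3$.

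Half the sum of the two identities now gives the conservation laws of Section 3.2. Half their difference gives Eq. (7), since $\gamma/p^2-\eta/p^3=g$.

## Appendix B: Integrals

We use $ps=C-\gamma c$, $pS=\gamma C-c$ and $p^2=2\gamma cC-c^2-C^2$.

For rational integrands of even degree, substitute $z=C/c\in(e^{-\eta},e^\eta)$. Then

$$dz=\frac{p\,dx}{c^2},\qquad q\equiv\frac{p^2}{c^2}=2\gamma z-z^2-1,$$

and the integrand becomes a Laurent polynomial. The moments with a factor $x$ are

$$\int xz\,dz=p^2,\qquad \int\frac{x\,dz}z=-\eta^2,$$

$$\int\frac{(x+\eta)\,dz}{z^n}=0,\ -p^2,\ -2\gamma p^2,\ -3\gamma^2p^2-\tfrac23p^4\qquad(n=2,3,4,5).$$

The same formulas with $\eta\to2\eta$ apply to $\tilde z=\tilde c/c=2\gamma z-1$. Powers of $1/N$ follow by differentiating $\int dy/N=2\eta/(\gamma p)$ with respect to $p^2$.

Integrands of odd degree separate by partial fractions into functions of $x$ alone and of $y$ alone. With a factor $\psi=\arctan s$, integration by parts reduces them to the rational case and to

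$$\int\frac{\psi\,dx}C=-2\Lambda_1,\qquad \int\frac{\tilde\psi\,dx}c=2\Lambda_2,\qquad \int\frac{\psi\,dx}{C^3}=-\Lambda_1-\frac D{p^2}.$$

The first vanishes at $\eta=0$ and has derivative $-\int dx/(cC)=-2\eta/p$. The other two follow from it. Finally, a cutoff symmetric in $y$ gives

$$\int\psi\,dy=-\pi\eta,\qquad \int\frac sc\,dy=-2\eta,\qquad \int d(\psi S)=-2p.$$

## Appendix C: The radiative force on the light charge

In Eq. (25) we insert $\Xi=\Xi_K+\mu G\,\Xi_K'+\frac14\mu p^2(\Psi_++\Psi_-)$, with all functions evaluated at $y=x+\eta$. Accordingly,

$$\Phi^1=\Phi^K+G\,\Phi^G+\tfrac14p^2\Phi^\Psi.$$

Only the odd parts of $W_r$ and $\Xi_\theta'$, and the even part of $W_\theta$, contribute. The sign $\simeq$ denotes equality up to terms removed by the projections in Eq. (26). The inputs $(W_r;\,W_\theta;\,\Xi'_\theta;\,\Xi''_\theta)$ are

$$\begin{aligned}\Xi_K:\quad&\simeq\Big(\frac{Gs-\mu p^4c/C}r;\ \frac{G-p^3c/\hat C+\gamma\mu c(pc/C-\eta)}r;\ \frac{p^2}{r\hat C};\ \frac p{\hat C^3}\Big),\\ \Xi_K':\quad&\Big(\frac pc-\frac{pc}{C^2};\ \frac{p^2}{cC}-\frac{p^2c}{C^3}-\gamma;\ \frac p{C^3};\ \frac1{cC^3}-\frac{3pS}{C^5}\Big),\\ \Psi_+:\quad&\Big(\frac{2p^2}C;\ \gamma c\psi;\ \frac{1+s\psi}c;\ -\frac{2p}{c^2C^2}\Big),\\ \Psi_-:\quad&\Big(\frac{2p^2C}{c\tilde c}+\frac{2p^4}{\tilde c^2C};\ \gamma c\tilde\psi-\frac{2\gamma pC}{\tilde c}+\frac{2p^3(\tilde c-c)}{c\tilde c^2};\\&\qquad\frac{s\tilde\psi}c+\frac1{\tilde c}+\frac{2p^2}{c\tilde c^2};\ -\frac{2p(2\tilde c^2+c\tilde c-2C^2)}{c\tilde c^3C^2}\Big).\end{aligned}$$

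At zeroth order, the first line gives

$$\Phi_X^0\simeq\frac{3\gamma Gs}{c^4}+\frac{p^2}{c^2C}+\frac{p^3S}{cC^3},\qquad \Phi_Y^0\simeq G\Big(\frac2{c^2}-\frac3{c^4}\Big)+\frac{p^3}{c^3C}-\frac{p^3}{cC^3}.$$

One finds $\mathcal E[\Phi^0]=-\mathcal I_0^E$ and $\mathcal T[\Phi^0]=-\mathcal I_0^J$, in agreement with Section 4.2. The other moments are

$$\begin{aligned}\sigma_1&=\gamma G\Big(\frac{24}5+\frac{10}{p^2}\Big)-4p^3-\frac{20p}3,&\sigma_2&=G\Big(\frac{112}{15}+\frac{10}{p^2}\Big)-\frac{20\gamma p}3,\\ \sigma_3&=\tfrac43\gamma G+3D-p^2\Lambda_1,&\sigma_4&=\tfrac{14}3G-\gamma D-\gamma p^2\Lambda_1.\end{aligned}$$

For the first-order terms, write $\Phi_X\simeq f_X/c^2$ and $\Phi_Y\simeq pf_Y/c^3$. Then

$$\mathcal E=\frac1{p^2}\int\left[\gamma(z-\gamma)f_X-qf_Y\right]dz,\qquad \mathcal T=\int\Big[\frac{xf_X}p+\gamma f_Y\Big]dz.$$

Substitution in Eqs. (25) and (26) gives

$$\begin{aligned}f_X^K={}&\frac{3G(z-\gamma)}p\Big[\gamma^2+\frac{(1-5\gamma^2)q}{p^2}\Big]-q\Big[\frac{\gamma(3\gamma^2-1)}z+\frac{2\gamma^2}{z^2}+\frac{\gamma(3-\gamma^2)}{z^3}-\frac3{z^4}\Big],\\ f_Y^K={}&\frac{\gamma\eta}p+p^2(\gamma^2-2)-\frac{3\gamma G}p\Big[\gamma^2+2-\frac{(\gamma^2+3)q}{p^2}\Big]+\frac{\gamma(2\gamma^2-3)}z-\frac{\gamma^2p^2}{z^2}\\&-q\Big[\frac{\gamma(\gamma^2+3)}z+\frac1{z^2}-\frac{\gamma^3}{z^3}-\frac3{z^4}\Big],\\ pf_X^G={}&-\frac{6\gamma^3+4\gamma}{z^2}+\frac{15\gamma^2+3}{z^3}-\frac{12\gamma}{z^4}+\frac3{z^5},\\ pf_Y^G={}&-\frac1z-\frac\gamma{z^2}+\frac{6\gamma^2+3}{z^3}-\frac{9\gamma}{z^4}+\frac3{z^5},\\ f_X^\Psi={}&s\tilde\psi-\tilde z+\frac{4\gamma^2-1}{\tilde z}-\frac{3(4\gamma^2-1)}{4\gamma^2\tilde z^2}+\frac1{2\gamma^2\tilde z^3},\\ f_Y^\Psi={}&-\frac{\gamma c\tilde\psi}p+2+\frac{6\gamma^2-1}{2\gamma^2\tilde z}-\frac{8\gamma^2-1}{2\gamma^2\tilde z^2}+\frac1{\gamma^2\tilde z^3}.\end{aligned}$$

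In $f^\Psi$, the poles at $z=0$ cancel between $\Psi_+$ and $\Psi_-$. The $\tilde\psi$ terms contribute $2\gamma\Lambda_2$ to $\mathcal E$ and $-2p^2\Lambda_2-2\eta^2/(\gamma p)$ to $\mathcal T$. The moments of Appendix B then give

$$\begin{aligned}\mathcal E[\Phi^K]&=\gamma G\Big(\frac{38}{15}+\frac{14\gamma^2}5\Big)-4\gamma^2p^3+8p^2D,\\ \mathcal E[\Phi^G]&=2\gamma^3+12\gamma-\frac{4(3\gamma^2+1)\eta}p,\\ \mathcal E[\Phi^\Psi]&=2\gamma\Lambda_2-\Big(8\gamma+\frac2\gamma-\frac2{\gamma^3}+\frac3{4\gamma^5}\Big)\eta+\Big(\frac{16-4\gamma^2}3+\frac3{2\gamma^2}-\frac3{4\gamma^4}\Big)p,\\ \mathcal T[\Phi^K]&=(1-4\gamma^2-2\gamma^4)G+2\gamma p\eta^2+2p^2(\gamma^2-2)\eta,\\ \mathcal T[\Phi^G]&=2\gamma p\eta+2\gamma^2-1,\\ \mathcal T[\Phi^\Psi]&=-2p^2\Lambda_2-\frac{8\gamma\eta^2}p+\Big(14-\frac2{\gamma^2}\Big)\eta-2\Big(\gamma+\frac1\gamma\Big)p.\end{aligned}$$

Inserting these in Eq. (29) yields $\mathcal I_2^E$ and $\mathcal I_2^J$ of Eq. (32).
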